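\documentclass[a4paper, 10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}

\title[The overdamped falling string]{The overdamped falling string: a short proof of existence and exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the theorems of Shi and Vorotnikov on global existence and exponential decay for the overdamped fall of an inextensible string. The solution is built by repeated projection onto a compact convex set of curves, and the tension is then given by an explicit formula. The argument also provides explicit decay rates and uniqueness among solutions with nonnegative tension.
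\end{abstract}
\maketitle

\section{Introduction}

Let a string of unit length in $\R^d$ be parametrized by arc length $s\in[0,1]$, with the end $s=1$ attached to the origin and the end $s=0$ free. If it falls under a constant gravity $g\in\R^d$, $|g|=1$, through a medium so viscous that inertia is negligible, then its position $\eta$ and its tension $\sigma$ obey
\begin{equation}\label{eq:whip}
\begin{cases}
\p_t\eta=\p_s(\sigma\p_s\eta)+g,\\
|\p_s\eta|=1,
\end{cases}
\end{equation}
together with
\begin{equation}\label{eq:bdry}
\eta(t,1)=0,\quad \sigma(t,0)=0,\quad \eta(0,s)=\eta_0(s).
\end{equation}
Shi and Vorotnikov \cite{SV} derived this system and identified it as the formal gradient flow of the potential energy
$$E(\eta):=-\int_0^1 g\cdot\eta\,ds$$
on the manifold of arcs with the $L^2$ metric. For the geometry of that manifold see \cite{Pr12}, and for the string with inertia see \cite{Pr11,SeV}.

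Smooth solutions need not exist, so \cite{SV} works with generalized solutions (Definition \ref{defi:sol} below). These satisfy the evolution equation almost everywhere and dissipate energy, while the constraint is relaxed to $|\p_s\eta|\le1$, with equality wherever $\sigma\ne0$. The purpose of this note is to give short proofs of the two main results of \cite{SV}. The first is global existence (Theorems 1 and 3 there; we use the numbering of the arXiv version).

\begin{thm}\label{thm:exist}
Let $\eta_0:[0,1]\to\R^d$ be Lipschitz, with $\eta_0(1)=0$ and $|\p_s\eta_0|\le1$ a.e. Then \eqref{eq:whip}--\eqref{eq:bdry} has a generalized solution $(\eta,\sigma)$ on $(0,\infty)\times(0,1)$ with $\sigma\ge0$ a.e.
\end{thm}

The second is convergence to the hanging equilibrium $\eta_\infty(s):=(1-s)g$, whose tension is $s$.

\begin{thm}\label{thm:exp}
Let $(\eta,\sigma)$ be any generalized solution with $\sigma\ge0$ a.e., and put $\tilde E(t):=E(\eta(t))-E(\eta_\infty)$. Then for every $t\ge0$
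\begin{align}
\|\eta(t)-\eta_\infty\|_{L^2(0,1;\R^d)}^2&\le2\tilde E(0)e^{-t},\label{eq:exp1}\\
0\le\tilde E(t)&\le\tilde E(0)e^{-t/2},\label{eq:exp2}\\
\int_t^\infty\sup_{0<s\le1}\frac{|\sigma(\tau,s)-s|^2}{s}\,d\tau&\le\tilde E(0)e^{-t/2}.\label{eq:exp3}
\end{align}
\end{thm}

This contains Theorems 2 and 4 and Corollary 5.2 of \cite{SV}, with $c_0=1/4$ as the universal constant (cf. Remark \ref{rmk:const}).

In \cite{SV}, existence is obtained from a quasilinear parabolic regularization. That route uses Amann's theory, uniform energy estimates, an $L^\infty$ gradient bound of Ladyzhenskaya--Solonnikov--Ural'tseva type, an $H^1$ bound for the approximate tensions, and the identification of weak limits of products. The decay is then derived from Hardy inequalities and a decomposition of the domain according to whether the constraint is active. The only other existence proof of this kind that we know of, given by Telciyan and Vorotnikov \cite{TV} for networks, uses the same regularization with more refined estimates.

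None of these steps is needed here, because the tension can be eliminated. The curves that satisfy the relaxed constraint form a compact convex set $\K\subset L^2$, and one integration by parts shows that the forces exerted by nonnegative tensions are exactly the inward normals to $\K$. It is therefore enough to construct a curve in $\K$, which we do by alternately moving in the direction $g$ and projecting back. Only uniform convergence is needed to pass to the limit. The tension is defined afterwards by
$$\sigma(t,s)=\Big|\int_0^s(\p_t\eta(t,r)-g)\,dr\Big|,$$
and its regularity is evident from this formula. The decay comes from the fact that $\eta(t,s)$ stays in the ball of radius $1-s$ about the origin, whose lowest point is $\eta_\infty(s)$.

The ingredients have a long history. The projection scheme is Moreau's catching-up algorithm \cite{Mor}, and its one-step estimate is the usual one for the projected gradient method. Its convergence is a special case of the theory in \cite{Br}; we prove it in full, using the integrated inequalities familiar from \cite{AGS}. For $d=1$ the resulting variational inequality is a sandpile model of the type introduced in \cite{Pri,AEW}. The sand flux is treated as a dual variable in \cite{BP,DI}, and generalized multipliers for other evolution problems with constraints on derivatives are constructed in \cite{ARS}. The passage from quadratic growth of a convex energy to an energy--dissipation inequality is also standard, cf. \cite{BNPS}. The relaxed constraint, the vector $\kappa=\sigma\p_s\eta$ and the formal relation $\p_s\eta=\kappa/|\kappa|$ all come from \cite{SV}. Our contribution is the observation that the generalized solutions with $\sigma\ge0$ are exactly the trajectories of this convex flow, and the proofs that result from it.

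Section \ref{s:convex} describes the normals to $\K$, and Section \ref{s:approx} constructs the flow. Theorem \ref{thm:exist} is proved in Section \ref{s:limit} and Theorem \ref{thm:exp} in Section \ref{s:exp}. In Section \ref{s:unique} we obtain uniqueness as a by-product. No result of \cite{SV} is used in the proofs.

\section{The convex structure}\label{s:convex}

Write $\Omega:=(0,1)$ and $H:=L^2(\Omega;\R^d)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Viewed as a constant function, $g$ has $\|g\|=1$, and $E(\xi)=-\langle g,\xi\rangle$. Set
$$\K:=\{\xi\in W^{1,\infty}(\Omega)^d:\ \xi(1)=0,\ |\p_s\xi|\le1\text{ a.e.}\}.$$
This set is convex. By the Arzel\`a--Ascoli theorem it is compact in $C([0,1];\R^d)$. Hence it is compact in $H$, and the two topologies agree on it.

\begin{prop}\label{prop:normal}
Let $\eta\in\K$, $f\in H$ and $\kappa(s):=\int_0^sf$. The following are equivalent:
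\begin{itemize}
\item[(a)] $\langle f,\eta-\xi\rangle\le0$ for all $\xi\in\K$;
\item[(b)] there is $\sigma\in H^1(\Omega)$ with $\sigma\ge0$, $\sigma(0)=0$ and $\sigma\p_s\eta\in H^1(\Omega)^d$ such that
$$f=\p_s(\sigma\p_s\eta),\qquad\sigma(|\p_s\eta|^2-1)=0\quad\text{a.e. in }\Omega.$$
\end{itemize}
Any $\sigma$ as in (b) satisfies $\sigma\p_s\eta=\kappa$ and $\sigma=|\kappa|$.
\end{prop}

\begin{proof}
For $\xi\in\K$ we have $\kappa(0)=0$ and $\eta(1)=\xi(1)=0$, so integration by parts gives
$$\langle f,\eta-\xi\rangle=\int_0^1(\kappa\cdot\p_s\xi-\kappa\cdot\p_s\eta)\,ds\le\int_0^1(|\kappa|-\kappa\cdot\p_s\eta)\,ds.$$
Equality holds for $\xi(s):=-\int_s^1\kappa/|\kappa|$, where $0/0:=0$, and this $\xi$ lies in $\K$. The last integrand is nonnegative because $|\p_s\eta|\le1$. Thus (a) holds if and only if that integrand vanishes a.e., that is, if and only if
\begin{equation}\label{eq:align}
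\p_s\eta=\kappa/|\kappa|\quad\text{a.e. on }\{\kappa\ne0\}.
\end{equation}

Assume \eqref{eq:align} and put $\sigma:=|\kappa|$. Then $\sigma\in H^1(\Omega)$, since $|\sigma(s)-\sigma(r)|\le\int_r^s|f|$ for $r<s$. Moreover $\sigma(0)=0$, $\sigma\p_s\eta=\kappa$, and $|\p_s\eta|=1$ a.e. on $\{\sigma\ne0\}$. This is (b).

Conversely, (b) gives $|\sigma\p_s\eta|=\sigma$ a.e. The continuous representative of $\sigma\p_s\eta$ therefore vanishes at $s=0$. Its derivative is $f$, so it equals $\kappa$. Hence $\sigma=|\kappa|$, and \eqref{eq:align} follows.
\end{proof}

Taking $f=\p_t\eta-g$, we are led to look for a curve $t\mapsto\eta(t)\in\K$ such that
\begin{equation}\label{eq:VI}
\langle\p_t\eta(t)-g,\eta(t)-\xi\rangle\le0\quad\text{for all }\xi\in\K.
\end{equation}

\section{Approximation}\label{s:approx}

We use two textbook facts (see, e.g., \cite{Br}). The nearest-point projection $\Pi:H\to\K$ is $1$-Lipschitz, as it is for any nonempty closed convex set. A curve in $H$ that is Lipschitz, or of class $H^1$, is differentiable a.e. and is the integral of its derivative.

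\begin{prop}\label{prop:flow}
For every $\eta_0\in\K$ there is a curve $\eta:[0,\infty)\to\K$ with $\eta(0)=\eta_0$ which is $1$-Lipschitz in $H$ and which, at every $t>0$ where it is differentiable, satisfies \eqref{eq:VI} and
\begin{equation}\label{eq:ede}
\|\p_t\eta(t)\|^2=\langle g,\p_t\eta(t)\rangle.
\end{equation}
\end{prop}

\begin{proof}
Fix $h>0$ and define $\eta_{n+1}:=\Pi(\eta_n+hg)$ for $n\ge0$. Since $\Pi$ is $1$-Lipschitz and fixes every $\xi\in\K$,
\begin{equation}\label{eq:step}
\|\eta_{n+1}-\xi\|^2\le\|\eta_n+hg-\xi\|^2=\|\eta_n-\xi\|^2+2h\langle g,\eta_n-\xi\rangle+h^2.
\end{equation}
The choice $\xi=\eta_n$ gives $\|\eta_{n+1}-\eta_n\|\le h$. So the piecewise affine curves $\eta^h$ with $\eta^h(nh)=\eta_n$ are $1$-Lipschitz, and they take values in the compact convex set $\K$. By the Arzel\`a--Ascoli theorem they converge locally uniformly, along a sequence $h\to0$, to a $1$-Lipschitz curve $\eta:[0,\infty)\to\K$ with $\eta(0)=\eta_0$.

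Let $0\le a<b$ and write $t_h:=h\lfloor t/h\rfloor$. Summing \eqref{eq:step} over $a_h\le nh<b_h$ gives
$$\|\eta^h(b_h)-\xi\|^2-\|\eta^h(a_h)-\xi\|^2\le\int_{a_h}^{b_h}\big(2\langle g,\eta^h(t_h)-\xi\rangle+h\big)\,dt.$$
As $\eta^h(t_h)\to\eta(t)$ locally uniformly in $t$, we obtain
$$\|\eta(b)-\xi\|^2-\|\eta(a)-\xi\|^2\le2\int_a^b\langle g,\eta(t)-\xi\rangle\,dt\quad\text{for all }\xi\in\K.$$
If $\eta$ is differentiable at $a$, dividing by $b-a$ and letting $b\downarrow a$ yields \eqref{eq:VI} at time $a$.

Finally, let $t>0$ be a point of differentiability. By \eqref{eq:VI}, the function $r\mapsto\langle\p_t\eta(t)-g,\eta(r)\rangle$ attains its minimum at $r=t$. Its derivative there is zero, which is \eqref{eq:ede}.
\end{proof}

\section{Limiting problem}\label{s:limit}

We now recall the notion of solution from \cite[Definition 4.1]{SV}. Let $Q_\infty:=(0,\infty)\times\Omega$.

\begin{defi}\label{defi:sol}
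Let $\eta_0\in\K$. A generalized solution of \eqref{eq:whip}--\eqref{eq:bdry} is a pair $(\eta,\sigma)$ with the following properties.
\begin{itemize}
\item[(i)] For every $T>0$,
\begin{gather*}
\eta\in L^\infty(0,T;W^{1,\infty}(\Omega))^d,\qquad\p_t\eta\in L^2(0,T;H),\\
\sigma\in L^2(0,T;H^1(\Omega)),\qquad\sigma\p_s\eta\in L^2(0,T;H^1(\Omega))^d.
\end{gather*}
\item[(ii)] Almost everywhere in $Q_\infty$,
$$\p_t\eta=\p_s(\sigma\p_s\eta)+g,\qquad\sigma(|\p_s\eta|^2-1)=0,\qquad|\p_s\eta|\le1.$$
Moreover, $\eta(0,\cdot)=\eta_0$, $\eta(t,1)=0$ for all $t$, and $\sigma(t,0)=0$ for a.e. $t$.
\item[(iii)] $\|\p_t\eta(t)\|^2\le\langle g,\p_t\eta(t)\rangle$ for a.e. $t>0$.
\end{itemize}
\end{defi}

As usual, the first condition in (i) means that $\eta$ and $\p_s\eta$ are essentially bounded on $(0,T)\times\Omega$, and point values refer to continuous representatives.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
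Take $\eta$ from Proposition \ref{prop:flow}. It is a continuous curve in $\K$. Hence it is continuous on $\overline{Q_\infty}$, bounded in $W^{1,\infty}(\Omega)^d$, and satisfies $|\p_s\eta|\le1$, $\eta(t,1)=0$ and $\eta(0,\cdot)=\eta_0$. Define
\begin{equation}\label{eq:tension}
\kappa(t,s):=\int_0^s(\p_t\eta(t,r)-g)\,dr,\qquad\sigma:=|\kappa|\ge0.
\end{equation}
Since $\|\p_t\eta\|\le1$ and $|\p_s\sigma|\le|\p_s\kappa|=|\p_t\eta-g|$, both $\kappa$ and $\sigma$ are of class $L^\infty(0,\infty;H^1)$. For a.e. $t$, inequality \eqref{eq:VI} is condition (a) of Proposition \ref{prop:normal} with $f=\p_t\eta(t)-g$. That proposition gives $\sigma\p_s\eta=\kappa$, which completes (i), and it gives the remaining assertions of (ii). Property (iii) follows from \eqref{eq:ede}.
\end{proof}

Theorem \ref{thm:exp} concerns every solution with nonnegative tension, so we also need the converse.

\begin{prop}\label{prop:converse}
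Let $(\eta,\sigma)$ be a generalized solution with $\sigma\ge0$ a.e. Then $t\mapsto\eta(t)$ is locally absolutely continuous in $H$ and takes values in $\K$. For a.e. $t$ it satisfies \eqref{eq:VI}, and $\sigma(t,\cdot)$ is given by \eqref{eq:tension}.
\end{prop}

\begin{proof}
By (i), $\eta\in H^1(0,T;H)$ for every $T$. By (i), (ii) and Fubini's theorem, for a.e. $t$ we have $\eta(t)\in\K$, and $\sigma(t,\cdot)$ satisfies condition (b) of Proposition \ref{prop:normal} with $f=\p_t\eta(t)-g$. This gives \eqref{eq:VI} and \eqref{eq:tension}. Since $\K$ is closed in $H$, $\eta(t)\in\K$ for all $t$.
\end{proof}

\section{Exponential decay}\label{s:exp}

Although $E$ is linear, it grows quadratically on $\K$ away from $\eta_\infty$.

\begin{prop}\label{prop:growth}
Every $\xi\in\K$ satisfies $\|\xi-\eta_\infty\|^2\le2\big(E(\xi)-E(\eta_\infty)\big)$.
\end{prop}

\begin{proof}
We have $|\xi(s)|\le1-s=|\eta_\infty(s)|$. Therefore $g\cdot(\eta_\infty-\xi)\ge0$, and
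$$|\xi-\eta_\infty|^2\le2|\eta_\infty|^2-2\eta_\infty\cdot\xi=2(1-s)\,g\cdot(\eta_\infty-\xi)\le2g\cdot(\eta_\infty-\xi).$$
Now integrate over $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Put $v:=\eta-\eta_\infty$, so that $\tilde E=-\langle g,v\rangle$. By Proposition \ref{prop:converse}, $\tilde E$ and $\|v\|^2$ are locally absolutely continuous. Proposition \ref{prop:growth} and \eqref{eq:VI} with $\xi=\eta_\infty$ give
\begin{equation}\label{eq:chain}
\tfrac12\|v\|^2\le\tilde E\le-\langle\p_t\eta,v\rangle,
\end{equation}
the first inequality for all $t$ and the second for a.e. $t$.

\emph{Proof of \eqref{eq:exp1}.} The right-hand side of \eqref{eq:chain} equals $-\frac12\frac d{dt}\|v\|^2$. Thus $\frac d{dt}\|v\|^2\le-\|v\|^2$, and $\|v(t)\|^2\le\|v(0)\|^2e^{-t}\le2\tilde E(0)e^{-t}$.

\emph{Proof of \eqref{eq:exp2}.} By \eqref{eq:chain}, $0\le\tilde E\le\|\p_t\eta\|\,\|v\|\le\|\p_t\eta\|(2\tilde E)^{1/2}$. Together with (iii) of Definition \ref{defi:sol}, this yields
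\begin{equation}\label{eq:loj}
\tfrac12\tilde E\le\|\p_t\eta\|^2\le-\tfrac d{dt}\tilde E\quad\text{for a.e. }t,
\end{equation}
and \eqref{eq:exp2} follows.

\emph{Proof of \eqref{eq:exp3}.} By \eqref{eq:tension}, for a.e. $t$ and all $s$,
$$|\sigma-s|=\big||\kappa|-|sg|\big|\le|\kappa+sg|=\Big|\int_0^s\p_t\eta(t,r)\,dr\Big|\le\sqrt s\,\|\p_t\eta\|.$$
So the left-hand side of \eqref{eq:exp3} is at most $\int_t^\infty\|\p_t\eta\|^2\,d\tau$. By \eqref{eq:loj} and \eqref{eq:exp2}, this is at most $\tilde E(t)\le\tilde E(0)e^{-t/2}$.
\end{proof}

\begin{rmk}\label{rmk:const}
In \cite{SV} it is shown that, for some universal $c_0>0$, the quantities
$$\|\eta(t)-\eta_\infty\|^2,\qquad\tilde E(t),\qquad\int_t^\infty\!\!\int_0^1s^{-1}|\sigma-s|^2\,ds\,d\tau$$
are bounded, respectively, by
$$(2c_0)^{-1}\tilde E(0)e^{-c_0t},\qquad\tilde E(0)e^{-c_0t},\qquad(2c_0)^{-3/2}\tilde E(0)^{1/2}e^{-c_0t/2}.$$
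Since $\tilde E(0)\le\int_0^12(1-s)\,ds=1$, all three bounds follow from Theorem \ref{thm:exp} with $c_0=1/4$.
\end{rmk}

\section{Contraction and uniqueness}\label{s:unique}

Generalized solutions can branch \cite[Section 6]{SV}. The next statement shows that this cannot happen among solutions with nonnegative tension.

\begin{cor}\label{cor:unique}
If $(\eta,\sigma)$ and $(\bar\eta,\bar\sigma)$ are generalized solutions with $\sigma,\bar\sigma\ge0$ a.e., then $t\mapsto\|\eta(t)-\bar\eta(t)\|$ is nonincreasing. In particular, the pair in Theorem \ref{thm:exist} is unique.
\end{cor}

\begin{proof}
By Proposition \ref{prop:converse}, for a.e. $t$ we may use \eqref{eq:VI} for $\eta$ with $\xi=\bar\eta(t)$, and for $\bar\eta$ with $\xi=\eta(t)$. The sum of the two inequalities is $\frac12\frac d{dt}\|\eta-\bar\eta\|^2\le0$. The tension is determined by $\eta$ through \eqref{eq:tension}.
\end{proof}

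\begin{rmk}
It follows that the solution constructed here is the same as the one constructed in \cite{SV}, and that it satisfies (iii) of Definition \ref{defi:sol} with equality. We do not address the question, left open in \cite{SV}, of whether $|\p_s\eta|=1$ a.e. when $|\p_s\eta_0|=1$ a.e.
\end{rmk}

\end{document}
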